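# Stably free cancellation for finite-by-abelian groups and for products of finite and free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when every stably free $\mathbb Z\Gamma$-module is free, for $\Gamma$ an infinite finitely generated group with finite commutator subgroup, and for $\Gamma=G\times F_n$ with $G$ finite and $F_n$ free. In the first case this happens exactly when every homomorphism from $\Gamma$ to the multiplicative group of a division ring has abelian image. In the second, for $n\ge2$, it happens exactly when $G$ has this property and its abelianisation is trivial or of prime order. The positive results come from a cancellation theorem which adapts the relative Eichler condition to infinite groups. In every other case we construct infinitely many stably free modules of rank one.

## 1. Introduction

A module $P$ over a ring $R$ is *stably free of rank $r$* if $P\oplus R^s\cong R^{r+s}$ for some $s$. The ring has *stably free cancellation* (SFC) if all such modules are free. For $R=\mathbb Z\Gamma$, this is one of the first questions met in the homotopy classification of complexes with fundamental group $\Gamma$ [Jo12].

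For a finite group $G$ there is a well developed theory. Jacobinski [Ja68] proved SFC under the Eichler condition, which says that every homomorphism from $G$ to the quaternions $\mathbb H^\times$ has abelian image. Nicholson [Ni21, Ni24] showed that cancellation can be lifted from a quotient $H$ of $G$ when a relative form of this condition holds and enough of $K_1(\mathbb ZH)$ is represented by units.

Much less is known for infinite groups with torsion, even for $G\times\mathbb Z^n$ and $G\times F_n$, where $F_n$ is free of rank $n$. The problem of deciding SFC for $G\times F_n$ is a main theme of Johnson's book [Jo12]. SFC holds for $F_n$ [Ba64] and for finitely generated abelian groups [Sw78]. Johnson proved it for $C_p\times F_n$ and $D_{2p}\times F_n$ with $p$ an odd prime [Jo12], and Evans for $(C_p\rtimes C_q)\times\mathbb Z$ [Ev]. Johnson and Kamali showed that it fails for $Q_{8m}\times\mathbb Z$ [Jo12, Ka10]. O'Shea showed that it fails for $G\times F_n$ if $n\ge2$ and $G$ is nilpotent of non-square-free order [OS12]. To our knowledge, no general criterion was known for either family.

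We solve the problem for both. Say that a group satisfies the *division condition* if every homomorphism from it to the multiplicative group of a division ring has abelian image.

**Theorem A.** *Let $\Gamma$ be an infinite finitely generated group with finite commutator subgroup. The following are equivalent:*

1. *$\mathbb Z\Gamma$ has SFC.*
2. *There are only finitely many stably free $\mathbb Z\Gamma$-modules of rank one, up to isomorphism.*
3. *$\Gamma$ satisfies the division condition.*

**Remark 1.1.** (a) The theorem covers every semidirect product $G\rtimes\mathbb Z$ with $G$ finite. It also shows, for each $n\geq1$, that $\mathbb Z[G\times\mathbb Z^n]$ has SFC if and only if $G$ satisfies the division condition.

(b) A group generated by involutions satisfies the division condition, as its image lies in $\{\pm1\}$. So $\mathbb Z[G\times\mathbb Z^n]$ has SFC whenever $G$ is dihedral, symmetric or simple.

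(c) For finite groups, the condition can be read off from Amitsur's classification [Am55], [SW86, 2.1.4–2.1.5]. It fails precisely when $G$ has a quotient which is binary polyhedral or of the form $C_p\rtimes C_{dk}$. Here $p$ is prime, the action has order $d>1$, and $k$ is the largest divisor of $p-1$ all of whose prime factors divide $d$. For example, $C_7\rtimes C_9$ satisfies the Eichler condition but not the division condition. This list is not used below.

Non-abelian free groups bring one further obstruction.

**Theorem B.** *Let $G$ be a finite group and let $n\ge2$. The following are equivalent:*

1. *$\mathbb Z[G\times F_n]$ has SFC.*
2. *There are only finitely many stably free $\mathbb Z[G\times F_n]$-modules of rank one, up to isomorphism.*
3. *$G$ satisfies the division condition, and $|G^{\mathrm{ab}}|$ is $1$ or a prime.*

For example, SFC holds for $S_m\times F_n$ and for $G\times F_n$ with $G$ simple. It holds for $D_{2m}\times F_n$ exactly when $m$ is odd, and it fails for $C_6\times F_2$.

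### 1.1. The relative division condition and cancellation lifting

Let $N$ be a finite normal subgroup of $\Gamma$ and let $H=\Gamma/N$. We say that $(\Gamma,H)$ satisfies the *relative division condition* if every homomorphism from $\Gamma$ to the multiplicative group of a division ring is trivial on $N$.

**Theorem C.** *Let $\Gamma$ be a group as in Theorem A or B, and let $H=\Gamma/N$ with $N$ finite. Suppose that:*

1. *$(\Gamma,H)$ satisfies the relative division condition;*
2. *$\mathbb ZH^\times$ and $K_1(\mathbb ZH)$ have the same image in $K_1((\mathbb Z/|N|)H)$.*

*If $\mathbb ZH$ has SFC, then so does $\mathbb Z\Gamma$.*

The form of this statement, and the plan of splitting $\mathbb Z\Gamma$ as a fibre product with $\mathbb ZH$ in one corner, come from [Ni21, Theorem A] and [Ni24, Theorem C]. In those papers the opposite corner is controlled by Eichler's strong approximation theorem, which is not available here. We replace it by a result on modules of higher rank, applied to auxiliary fibre products. For group rings, that result reads as follows.

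**Theorem D.** *If $\Gamma$ is any group as in Theorem A or B, then every stably free $\mathbb Z\Gamma$-module of rank at least two is free.*

Its proof adapts the methods of Suslin and Swan for Laurent polynomial rings [Su77, Sw78], and of Seshadri and Bass for free groups [Se58, Ba64]. Suslin [Su78] obtained related results for polynomial rings with non-commutative coefficients. The exclusion of non-commutative division algebras also appears in Drozd's cancellation theorem for orders over Dedekind domains (see [GL91]). Our non-free modules are modelled on those of Ojanguren–Sridharan [OjS71], Stafford [St85] and O'Shea [OS12].

We do not treat projective modules which are not stably free. The following also remains open.

**Question 1.2.** Which virtually cyclic groups that map onto the infinite dihedral group have SFC?

### Conventions

Modules are finitely generated right modules. By Kaplansky's theorem, a non-zero stably free $\mathbb Z\Gamma$-module has positive rank. We work in one of two cases.

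- **Case (A).** $\Gamma$ is as in Theorem A, $G$ is its finite torsion subgroup, and $T=\Gamma/G\cong\mathbb Z^n$ with $n\ge1$. We fix a torsion-free central subgroup $Z$ of finite index in $\Gamma$, and identify it with its image in $T$.
- **Case (F).** $\Gamma=G\times T$, where $G$ is finite and $T=F_n$ with $n\ge2$.

In both cases $\mathbb Z\Gamma$ is $T$-graded with identity component $\mathbb ZG$.

### Organisation of the paper

Section 2 contains preliminaries. Theorem D is proved in Section 3 and Theorem C in Section 4. Section 5 constructs the non-free modules, and Section 6 deduces Theorems A and B.

## 2. Graded rings and fibre squares

### 2.1. Unimodular rows and Milnor squares

Let $\mathrm{Um}_r(R)$ be the set of rows $v$ with $v_1R+\dots+v_rR=R$, and put $\mathbf e=(1,0,\dots,0)$. The kernel $P(v)$ of $v:R^r\to R$ satisfies $P(v)\oplus R\cong R^r$. We have $P(v)\cong R^{r-1}$ if and only if $vg=\mathbf e$ for some $g\in \mathrm{GL}_r(R)$, in which case $v$ is called *completable*.

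Suppose that $vy=1$ and that $v\equiv\mathbf e$ modulo an ideal $I$. Then the column $y'=\mathbf e^t+y(1-v_1)$ satisfies

$$vy'=1,\qquad y'\equiv\mathbf e^t \pmod I. \tag{2.1}$$

Write $E_r(R)$ for the elementary group and $W_r(R)$ for the kernel of $\mathrm{GL}_r(R)\to K_1(R)$.

Let $R=R'\times_{\bar R}R''$ be a fibre product of two surjections. By [Mi71, §2], each $g\in\mathrm{GL}_r(\bar R)$ defines a projective $R$-module $M(g)$. Every projective module which becomes free of rank $r$ over $R'$ and $R''$ has this form. We have $M(g)\cong M(g')$ if and only if $g$ and $g'$ lie in the same double coset for the images of $\mathrm{GL}_r(R')$ and $\mathrm{GL}_r(R'')$. If $g\in W_r(\bar R)$, then $M(g)$ is stably free of rank $r$, since elementary matrices lift.

The *double* of $R$ along an ideal $I$ is $R\bowtie I=R\times_{R/I}R$.

We will use the following standard results, in which $F$ is free with basis $t_1,\dots,t_n$.

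- **(K1)** [Co68, Be74] For a division ring $D$, submodules of free $D[F]$-modules are free. For a field $\mathbb F$, every element of $\mathrm{GL}_m(\mathbb F[F])$ is an element of $E_m(\mathbb F[F])$ times $\mathrm{diag}(1,\dots,1,u)$, with $u\in\mathbb F^\times\times F$.
- **(K2)** [Ge74, Wa78] Products with the classes $[t_j]$ give a natural map $K_i(B)\oplus K_{i-1}(B)^n\to K_i(B[F])$. It is an isomorphism if $B$ is regular Noetherian.
- **(K3)** [Ol88, Theorem 1.15] If $J\subset R$ is a nilpotent ideal, then $K_1(R,J)$ is the quotient of $1+J$ by the subgroup generated by the elements $(1+ab)(1+ba)^{-1}$, for $a\in R$ and $b\in J$.
- **(K4)** [FH70] If $B$ is regular Noetherian, then $K_0(B)\to K_0(B[x^{\pm1};\sigma])$ is onto. There is an exact sequence $K_1(B)\to K_1(B[x^{\pm1};\sigma])\to K_0(B)$ in which $[x]\mapsto\pm[B]$.
- **(K5)** [Ba68] A semilocal ring has stable rank one: if $v$ is unimodular, any given entry can be made a unit by adding a right linear combination of the others. If $\Lambda$ is a $\mathbb Z$-order, then $\mathrm{GL}_2(\Lambda)\to K_1(\Lambda)$ is onto and stably free $\Lambda$-modules of rank at least two are free.

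### 2.2. Admissible rings

We call a $T$-graded ring $R$ *admissible* under the following conditions.

- In case (A), there is a graded homomorphism from $\mathbb Z[Z]$ to the centre of $R$ which makes $R$ a finitely generated module.
- In case (F), $R=\Lambda[T]$, where $\Lambda$ is a finite ring or a $\mathbb Z$-order in a semisimple $\mathbb Q$-algebra.

If $R$ is admissible and $I$ is a graded ideal containing a positive integer, then $R/I$ and $R\bowtie I$ are admissible. We write $R_\circ$ for the identity component. A *crossed product* is a graded ring with a homogeneous unit in every degree.

**Lemma 2.1.** *Let $R$ be a crossed product with $R_\circ$ semisimple Artinian. Then $R$ is a finite product of rings $M_k(E)$ with homogeneous matrix units, and its graded ideals are the subproducts. Each $E$ embeds in a division ring, and the units of $E$ are exactly its non-zero homogeneous elements. If $R=R_\circ[T]$, we may take $E=D[T]$ with $D$ a division ring.*

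*Proof.* Homogeneous units permute the simple factors of $R_\circ$, and the orbits decompose $R$. A graded ideal is generated by an invariant ideal of $R_\circ$, so it is a subproduct.

Suppose there is one orbit, and write $1=f_1+\dots+f_k$ with orthogonal primitive idempotents $f_j\in R_\circ$. Any two are conjugate by a homogeneous unit. This gives the matrix units, with $E=f_1Rf_1$. A non-zero $x\in E$ of degree $\tau$ defines a non-zero map $f_1R_{\tau^{-1}}\to f_1R_\circ$ of simple $R_\circ$-modules. Hence every such $x$ has a homogeneous right inverse, and so is a unit.

Since $T$ is orderable, comparing extreme terms shows that there are no other units, and the Malcev–Neumann construction embeds $E$ in a division ring. The last claim is clear. ∎

If $S$ is a crossed product with $S_\circ$ finite, we write $J(S)$ for the ideal generated by the radical of $S_\circ$. It is nilpotent, and Lemma 2.1 applies to $S/J(S)$.

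**Lemma 2.2.** *If $S$ is an admissible crossed product with $S_\circ$ finite, then $S^\times\to K_1(S)$ is onto.*

*Proof.* Units lift modulo $J(S)$, and $K_1(S,J(S))$ is represented by units by (K3). So it suffices to treat the rings $E$ of Lemma 2.1. In case (F), apply (K1). In case (A), $E$ is obtained from a field by successive skew Laurent extensions. By (K4) and induction, $K_0(E)=\mathbb Z$ and $K_1(E)$ is generated by units. ∎

## 3. Stably free modules of rank at least two

This section proves the following, which contains Theorem D.

**Theorem 3.1.** *If $R$ is admissible and $r\ge3$, then every $v\in\mathrm{Um}_r(R)$ is completable.*

Removing free summands one at a time, we obtain three consequences for an admissible ring $R$:

- Stably free modules of rank at least two are free.
- Every stably free module of rank one is $P(v)$ for some $v\in\mathrm{Um}_2(R)$.
- For $k\ge2$, every row in $\mathrm{Um}_2(M_k(R))$ is completable, since it is a surjection $R^{2k}\to R^k$ with stably free kernel of rank $k$.

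### 3.1. Proof of Theorem 3.1 in case (A)

Let $C=\mathbb Z[Z]$.

*Step 1: general position.* Let $\mathfrak p_1,\dots,\mathfrak p_s$ be pairwise incomparable primes of $C$ of height at most one, with residue fields $\kappa_l$. We claim that a given entry of $v$ can be made a unit in every $R\otimes_C\kappa_l$ by adding a combination of the other entries.

By (K5), the coefficients which work for $\kappa_l$ form a non-empty Zariski open subset of the vector space $(R\otimes_C\kappa_l)^{r-1}$. Put $\mathfrak b_l=\prod_{l'\ne l}\mathfrak p_{l'}$. The domain $C/\mathfrak p_l$ is infinite, so the image of $(\mathfrak b_lR)^{r-1}$ is Zariski dense and meets this subset. Adding the resulting coefficients over all $l$ proves the claim.

Apply the claim to $v_1$ and the zero ideal. Then only finitely many primes of height one lie in the support of $R/v_1R$. Apply it again to $v_2$ and these primes. Now the annihilator $\mathfrak c\subseteq C$ of $R/(v_1R+v_2R)$ has height at least two. Here the unit ideal has infinite height.

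*Step 2: extreme terms.* For a commutative Noetherian ring $B$, the ideal of leading coefficients of an ideal of $B[t]$ has height at least that of the ideal [La06, §III.3]. The same follows for $B[t^{\pm1}]$. Order $Z\cong\mathbb Z^n$ lexicographically and apply this $n$ times. As $\mathbb Z$ has dimension one, we obtain $f_+\in\mathfrak c$ whose largest term has coefficient $1$. Similarly there is $f_-\in\mathfrak c$ whose smallest term has coefficient $1$.

Choose a non-zero homomorphism $\phi:T\to\mathbb Z$ which is strictly increasing on the supports of $f_\pm$, and regrade $R$ by $\phi$. Add $\tau_+f_++\tau_-f_-$ to $v_3$, where $\tau_\pm\in Z$, $\phi(\tau_+)\gg0$ and $\phi(\tau_-)\ll0$. This is an elementary operation, and afterwards the top and bottom components of $v_3$ are elements of $Z$.

Let $R^+$ be the part of $R$ in non-negative degrees. Multiplying the entries by elements of $Z$, we may assume that they all lie in $R^+$ and that $v_3=1-x$, where $x$ has only components of positive degree.

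Write $C=C_0[s^{\pm1}]$, where $C_0=\mathbb Z[Z\cap\ker\phi]$, $s\in Z$ and $\phi(s)>0$. Then $R^+$ is finite over $C_0[s]$. The right ideal $\sum v_iR^+$ contains some $s^j$. It also contains $1-x^M$ for all $M$, and $x^M\in s^jR^+$ for large $M$. Hence $v$ is unimodular over $R^+$.

The top component of $v_3$ lies in $Z$, so division by $v_3$ shows that $R^+/v_3R^+$ is finite over $C_0$. By the Cayley–Hamilton theorem, $v_3R^+$ contains a monic polynomial $f\in C_0[s]$.

*Step 3: patching.* Let $\mathfrak m$ be a maximal ideal of $C_0$ and let $B=R^+_{\mathfrak m}$. The ring $B/fB$ is finite over a local ring, and so is semilocal. By (K5) we can change $v_1$ to a unit modulo $f$. Then $v_1B+v_3B=B$, so we can change $v_2$ to $1$. Thus $P(v)$ becomes free over $B$.

We finish with the Swan–Weibel homotopy trick. Let $h:R^+\to R^+[X]$ multiply the component of degree $i$ by $X^i$. This is a homomorphism of $C_0$-algebras, so $P(h(v))$ is free after localising at each $\mathfrak m$.

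Quillen's patching theorem [La06, V.1.6] holds for any algebra $A$ over a commutative ring $C_0$. It says that a finitely presented $A[X]$-module is extended from $A$ if it is extended after localising at every maximal ideal of $C_0$. So the specialisations of $P(h(v))$ at $X=1$ and $X=0$ are isomorphic. The first is $P(v)$. The second is defined by a row with third entry $1$, and so is isomorphic to $(R^+)^{r-1}$. Extending scalars to $R$ completes the proof. ∎

### 3.2. Proof of Theorem 3.1 in case (F)

Write $F=T$. For any ring $B$ and $r\geq2$ we have $E_r(M_d(B))=E_{rd}(B)$, since an elementary matrix inside a diagonal block is a commutator of two outside the diagonal blocks.

**Lemma 3.2.** *Let $S=\Lambda[F]$ with $\Lambda$ finite, and let $r\ge2$. Then:*

1. *$E_r(S)$ acts transitively on $\mathrm{Um}_r(S)$;*
2. *$W_r(S)=E_r(S)$.*

*Proof.* Put $J=J(S)$. Then $S/J$ is a product of rings $M_d(\mathbb F[F])$.

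(1) By (K1), a unimodular row over $S/J$ is completable by an elementary matrix. Lifting this matrix, we may assume that $v\equiv\mathbf e \pmod J$. Then $v_1$ is a unit, and elementary operations carry $v$ to $\mathbf e$.

(2) Let $g\in W_r(S)$. By (K1), its image in each $\mathrm{GL}_{rd}(\mathbb F[F])$ is an elementary matrix times $\mathrm{diag}(1,\dots,1,u)$. Taking determinants over $\mathbb F[F^{\mathrm{ab}}]$ gives $u\in[F,F]$. So the image is elementary, by the Whitehead lemma. We may therefore assume that $g\equiv1\pmod J$, and then that $g=\mathrm{diag}(u,1,\dots,1)$ with $u\in1+J$.

Let $\bar\Lambda=\Lambda/\mathrm{rad}\,\Lambda$. Then $K_2(\bar\Lambda)=0$ and $K_1(\Lambda)\to K_1(\bar\Lambda)$ is onto. By (K2), $K_2(S)\to K_2(S/J)$ is onto, and hence $K_1(S,J)\to K_1(S)$ is injective. By (K3), $u$ lies in the group generated by the elements $(1+ab)(1+ba)^{-1}$. Elementary operations reduce the elementary matrix $\left(\begin{smallmatrix}1+ab&a\\ b&1\end{smallmatrix}\right)$ to $\mathrm{diag}(1+ab,(1+ba)^{-1})$. So $g\in E_r(S)$, by the Whitehead lemma again. ∎

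The next lemma is Seshadri's argument. For the facts about maximal orders, see [Re75].

**Lemma 3.3.** *Let $\mathcal M$ be a maximal order in a semisimple $\mathbb Q$-algebra $A$, and let $P$ be a stably free $\mathcal M[F]$-module of rank $r\geq1$. If $r\ge2$ or $\mathcal M$ is commutative, then $P$ is free.*

*Proof.* We may assume that $A$ is simple. By (K1), $P\otimes\mathbb Q$ is free. So there is a submodule $P_0\cong L[F]$ of $P$, with $L$ an $\mathcal M$-lattice spanning $A^r$, and a non-zero ideal $\mathfrak a$ with $P\mathfrak a\subseteq P_0$. We induct on the number of maximal ideals in the factorisation of $\mathfrak a$.

Suppose that $\mathfrak a=\mathfrak b\mathfrak P$ with $\mathcal M/\mathfrak P\cong M_d(\mathbb F)$. By (K1), the kernel $K$ of $P_0/P_0\mathfrak P\to P/P\mathfrak P$ is a direct summand. Under Morita equivalence it is a free summand of $\mathbb F[F]^{rd}$ with a free complement. By (K1) again, an element of $E_{rd}(\mathbb F[F])$ carries it to a coordinate summand.

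This element lifts to an automorphism of $P_0$. If $rd=1$, there is nothing to prove. Otherwise $r\ge2$. Write $L$ as a sum of $r$ locally free modules of rank one. The transvections between the summands then lift the generators of $E_r(M_d(\mathbb F[F]))$.

It follows that $P_0\cap P\mathfrak P\cong L'[F]$ for a lattice $L\mathfrak P\subseteq L'\subseteq L$. The submodule $P_1=(P_0\cap P\mathfrak P)\mathfrak P^{-1}$ of $P$ is isomorphic to $(L'\mathfrak P^{-1})[F]$ and contains $P\mathfrak b$. By induction, $P\cong L''[F]$ for some lattice $L''$. Sending $F$ to $1$ shows that $L''$ is stably free. It is free by (K5) if $r\geq 2$, and by taking determinants if $r=1$. ∎

We now prove Theorem 3.1 for $R=\Lambda[F]$. By Lemma 3.2(1), we may assume that $\Lambda$ is an order. Choose a maximal order $\mathcal M\supseteq\Lambda$ and $m\geq1$ with $m\mathcal M\subseteq\Lambda$.

The map $\mathrm{GL}_2(\mathcal M[F])\to K_1(\mathcal M[F])$ is onto. Indeed, $K_0(\mathcal M)$ is generated by right ideals. These have two generators, so they are images of idempotents $\epsilon\in M_2(\mathcal M)$. The product of the class of such an ideal with $[t_j]$ is represented by $t_j\epsilon+1-\epsilon$. Now apply (K2) and (K5).

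By Lemma 3.2(1) we may assume that $v\equiv\mathbf e$ modulo $m\mathcal M[F]$. By Lemma 3.3 there is $g\in\mathrm{GL}_r(\mathcal M[F])$ with $vg=\mathbf e$. Since $r-1\ge2$, we can multiply $g$ on the right by a matrix $1\oplus h$ to arrange that $g\in W_r(\mathcal M[F])$. Then

$$g\equiv\begin{pmatrix}1&0\\ *&u\end{pmatrix}\pmod m,\qquad u\in W_{r-1}\big((\mathcal M/m)[F]\big).$$

By Lemma 3.2(2), $u$ is elementary. So there is $g'\in E_r(\mathcal M[F])$ with $g'\equiv g\pmod m$ and $\mathbf eg'=\mathbf e$. The matrix $gg'^{-1}$ is congruent to $1$ modulo $m$. It therefore lies in $\mathrm{GL}_r(\Lambda[F])$, and it carries $v$ to $\mathbf e$. ∎

## 4. The cancellation theorem

We prove Theorem C by means of three lemmas. The first plays the role that strong approximation plays in [Ni24, §3].

### 4.1. Lifting matrices and completing rows

**Lemma 4.1.** *Let $R$ be admissible and let $I$ be a graded ideal containing a positive integer. Then every $g\in W_2(R/I)$ lifts to $\mathrm{GL}_2(R)$.*

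*Proof.* The module $M(g)$ over $R\bowtie I$ is stably free of rank two, and so is free by Theorem 3.1. Hence $g$ is a product of two matrices which lift to $\mathrm{GL}_2(R)$. ∎

**Lemma 4.2.** *Let $S$ be an admissible crossed product with $S_\circ$ finite, and let $I$ be a graded ideal. Suppose that $k\ge2$ for every factor $M_k(E)$ of $S/J(S)$ in which $I$ has non-zero image. If $w\in\mathrm{Um}_2(S)$ and $w\equiv\mathbf e\pmod I$, then there is $g\in W_2(S)$ with $g\equiv1\pmod I$ and $wg=\mathbf e$.*

*Proof.* Put $J=J(S)$ and write $S/J=S'\times S''$, where $S'$ is the image of $I$. The row $w$ equals $\mathbf e$ over $S''$. Over $S'$ it is carried to $\mathbf e$ by some matrix $g'$, by Theorem 3.1. Lift $(g',1)$ to a matrix congruent to $1$ modulo $I$. This lift is invertible, as $J$ is nilpotent.

After applying it we have $w\equiv\mathbf e\pmod{I\cap J}$. The matrix $\left(\begin{smallmatrix}w_1^{-1}&-w_1^{-1}w_2\\0&1\end{smallmatrix}\right)$ then carries $w$ to $\mathbf e$. Thus some $g\in\mathrm{GL}_2(S)$ with $g\equiv1\pmod I$ carries the original row to $\mathbf e$.

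By Lemma 2.2, the class of $(g,1)$ in $K_1(S\bowtie I)$ is represented by a unit $(u,u')$. In $K_1(S)$ we have $[u]=[g]$ and $[u']=0$. Replace $g$ by $g\cdot\mathrm{diag}(1,u'u^{-1})$. ∎

**Lemma 4.3.** *Let $\Omega=\prod M_{k_i}(B_i)$, with each $B_i$ admissible and each $k_i\ge2$, and let $m\ge1$. If $w\in\mathrm{Um}_2(\Omega)$ and $w\equiv\mathbf e\pmod m$, then there is $g\in\mathrm{GL}_2(\Omega)$ with $g\equiv1\pmod m$ and $wg=\mathbf e$.*

*Proof.* By (2.1), the row $(w,\mathbf e)$ is unimodular over $\Omega\bowtie m\Omega=\prod M_{k_i}(B_i\bowtie mB_i)$. By Theorem 3.1, some matrix $(g_1,g_2)$ carries it to $(\mathbf e,\mathbf e)$. Take $g=g_1g_2^{-1}$. ∎

### 4.2. Proof of Theorem C

Note that $N\le G$. Put $\nu=|N|$, $\Sigma_N=\sum_{x\in N}x$ and $R=\mathbb Z\Gamma/(\Sigma_N)$. There is a Milnor square

$$\begin{array}{ccc}\mathbb Z\Gamma&\longrightarrow&R\\ \downarrow&&\downarrow\\ \mathbb ZH&\longrightarrow&(\mathbb Z/\nu)H.\end{array}\tag{4.1}$$

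The ring $R$ is a torsion-free admissible crossed product. The kernel $\mathfrak a$ of the right-hand map is generated by the elements $x-1$ for $x\in N$, and it contains $\nu$. By Theorem 3.1, it suffices to complete an arbitrary $v\in\mathrm{Um}_2(\mathbb Z\Gamma)$.

*Step 1: the quotient.* Since $\mathbb ZH$ has SFC, some $g_1\in\mathrm{GL}_2(\mathbb ZH)$ carries the image of $v$ to $\mathbf e$. By hypothesis (2), after multiplying $g_1$ by a matrix $\mathrm{diag}(1,u)$ we may assume that its reduction lies in $W_2((\mathbb Z/\nu)H)$. By Lemma 4.1 this reduction lifts to $\mathrm{GL}_2(R)$, so $g_1$ lifts to $\mathrm{GL}_2(\mathbb Z\Gamma)$.

We may thus assume that $v=(\mathbf e,w)$ in the fibre product, where $w\in\mathrm{Um}_2(R)$ and $w\equiv\mathbf e\pmod{\mathfrak a}$. It remains to carry $w$ to $\mathbf e$ by an element of $\mathrm{GL}_2(R)$ congruent to $1$ modulo $\mathfrak a$.

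*Step 2: a comparison ring.* Decompose $R\otimes\mathbb Q=\prod M_{k_i}(E_i)$ as in Lemma 2.1. If some $k_i$ were $1$, hypothesis (1) would make $N$ trivial in $E_i$. This is impossible, since $\Sigma_N=0$ in $R$. Hence every $k_i\ge2$.

Let $\mathcal E$ be the set of all the matrix units, and choose $c\ge1$ with $c\mathcal E\subset R$. Put $C=\mathbb Z[Z]$ in case (A) and $C=\mathbb Z[T]$ in case (F), and define

$$\Omega=\sum_{\epsilon\in\mathcal E}C\epsilon+c^2\sum_{\epsilon,\epsilon'\in\mathcal E}\epsilon R\epsilon'.$$

This is a graded subring containing $\mathcal E$, with $c\,\Omega\subseteq R$ and $c^2R\subseteq\Omega$. It has the form $\prod M_{k_i}(B_i)$ with each $B_i$ admissible. Put $m=\nu c^2$, so that

$$m^2R\subseteq m\Omega\subseteq\nu R\subseteq\mathfrak a.$$

*Step 3: a deep congruence.* Let $S=R/m^2R$ and $I=\mathfrak a/m^2R$. By hypothesis (1), $N$ is trivial in every factor of $S/J(S)$ with $k=1$, so $I$ maps to zero there. Lemma 4.2 gives an element of $W_2(S)$ which is congruent to $1$ modulo $I$ and carries $w$ to $\mathbf e$. Lift it to $\mathrm{GL}_2(R)$ by Lemma 4.1. The lift is congruent to $1$ modulo $\mathfrak a$, so we may assume that $w\equiv\mathbf e\pmod{m^2R}$.

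*Step 4: conclusion.* By (2.1), $w$ is now unimodular over $\Omega$, and $w\equiv\mathbf e\pmod{m\Omega}$. Let $g$ be given by Lemma 4.3. The entries of $g-1$ and $g^{-1}-1$ lie in $m\Omega\subseteq\mathfrak a$, so $g$ is the required element of $\mathrm{GL}_2(R)$. ∎

## 5. Non-free stably free modules

We show that each condition in Theorems A and B is necessary.

### 5.1. Failure of the division condition

**Proposition 5.1.** *Let $\Gamma$ be as in case (A), and suppose that it does not satisfy the division condition. Then there are infinitely many pairwise non-isomorphic stably free $\mathbb Z\Gamma$-modules of rank one.*

*Proof.* We first find a non-commutative factor $E$ of $\mathbb Q\Gamma$ with $k=1$ in Lemma 2.1. Let $\Gamma\to\Delta^\times$ have non-abelian image, where $\Delta$ is a division ring.

If $\Delta$ has characteristic zero, then $\mathbb Q\Gamma\to\Delta$ factors through a single factor. That factor is non-commutative, and it has $k=1$ since $\Delta$ has no non-trivial idempotents. If $\Delta$ has positive characteristic, then the image $G/G_1$ of $G$ generates a finite field, and so is cyclic. The faithful cyclotomic factor of $\mathbb Q[G/G_1]$ then gives a factor of $\mathbb Q\Gamma$ with $k=1$, in which the non-abelian group $\Gamma/G_1$ embeds.

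Write $E=e\mathbb Q\Gamma$, where $e\in\mathbb QG$ is a central idempotent. Then $|G|e\in\mathbb ZG$ and $|G|\geq2$.

*The rows.* There are $\alpha,\beta\in\Gamma$ which do not commute in $E$, and $\phi:\Gamma\to\mathbb Z$ with $\phi(\alpha)=1$ and $\phi(\beta)=0$. To see this, lift a basis of $T$ to $\gamma_1,\dots,\gamma_n$. If some $\gamma_i$ fails to commute in $E$ with another $\gamma_j$ or with an element of $G$, take $\alpha=\gamma_i$ and let $\beta$ be that element. Otherwise some $g,\beta\in G$ do not commute in $E$, and we take $\alpha=\gamma_1g$.

Put $\delta=e(\alpha\beta-\beta\alpha)=e(1-c)\alpha\beta$, where $c\in G$. Since $E$ is a domain and $ec\ne e$, we have $\sum_{i<|G|}ec^i=0$. Hence $|G|e=\sum_{i<|G|}e(1-c^i)$ lies in $\delta\,\mathbb Z\Gamma$.

Let $C_0=\mathbb Z[Z\cap\ker\phi]$. For $0\ne m\in|G|^2C_0$, define

$$b=1+me\beta\in\mathbb Z\Gamma,\qquad v(m)=(1+\alpha,\;b).$$

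The right ideal generated by the two entries contains $\alpha b-b\alpha=m\delta$, and so contains $m^2e$. It also contains $b(1-me\beta)=1-m^2e\beta^2$. Thus $v(m)$ is unimodular.

*A local invariant.* Let $R=e\mathbb Z\Gamma$, and let $R'$ be its localisation at a prime $\mathfrak p$ of $C_0$. We claim that $P(v(m))\otimes R'$ is free if and only if $b$ is a unit of $R'$. It is clearly free when $b$ is a unit.

For the converse, grade the domain $R'$ by $\phi$. Define the *width* of a non-zero element to be the difference between its top and bottom degrees. Width is additive on products. Projection to the second coordinate identifies the module with the right ideal

$$I=\{z\in R': bz\in(1+\alpha)R'\}.$$

Suppose that $I=zR'$. Fix an even $\ell\geq2$ with $\alpha^\ell,\beta^\ell\in Z$. The central element $1-\alpha^\ell$ lies in $I$, so the bottom component of $z$ is a unit. Next, $b'=\sum_{i<\ell}(-m\beta)^i$ satisfies

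$$bb'=1-m^\ell\beta^\ell\quad\text{in }R. \tag{5.1}$$

This element of $C_0$ is central, and it is non-zero because it is $1$ modulo $|G|$. So $b'(1+\alpha)$ is an element of $I$ of width one. After multiplying $z$ by a unit, we therefore have $z=1+z_1$ with $z_1$ homogeneous of degree one.

Write $bz=(1+\alpha)y$. Comparing degrees gives $y=b$ and $\alpha b=bz_1$. Hence $m\delta\in bR'$. The argument for unimodularity now gives $bR'=R'$, which proves the claim.

It follows that the set $X(m)=\{\mathfrak p: b\notin R_{\mathfrak p}^\times\}$ depends only on the isomorphism class of $P(v(m))$.

*Distinct invariants.* The set $X(m)$ is non-empty, because $b$ is not a unit of $R$. Indeed, a unit is homogeneous for the $T$-grading, and the identity component of $b$ is non-zero. So if $b$ were a unit, it would equal $1+m'\zeta$ with $\zeta\in eG$, $m'\in\mathbb Z$ and $|m'|\ge4$. Its inverse would lie in $e\mathbb ZG$, and so be an algebraic integer. But every complex conjugate of $1+m'\zeta$ has absolute value at least $3$.

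By (5.1), every prime in $X(m)$ contains $1-m^\ell\beta^\ell$, and so does not contain $m$. Put $m_1=|G|^2$ and $m_{j+1}=m_j(1-m_j^\ell\beta^\ell)$. For $i<j$, every prime in $X(m_i)$ contains $m_j$. The non-empty sets $X(m_j)$ are therefore pairwise disjoint, and the modules $P(v(m_j))$ are pairwise non-isomorphic. ∎

### 5.2. Abelianisation of composite order

The case $p=q$ of the following proof is essentially due to O'Shea [OS12].

**Proposition 5.2.** *Let $F$ be a finitely generated non-abelian free group, and let $G$ be a finite group with $|G^{\mathrm{ab}}|$ composite. Then there are infinitely many pairwise non-isomorphic stably free $\mathbb Z[G\times F]$-modules of rank one.*

*Proof.* The group $G$ has an abelian quotient $A=G/N$ of order $pq$, where $p$ and $q$ are primes, possibly equal. Every stably free $\mathbb Z[A\times F]$-module of rank one is extended from one over $\mathbb Z[G\times F]$. Indeed, it is $P(v)$ for a row $v$ of length two, and by Lemma 3.2(1) we may assume that $v\equiv\mathbf e\pmod{|N|}$. By (2.1), $(v,\mathbf e)$ is then a unimodular row over the fibre product (4.1). So we may assume that $G=A$.

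Let $A_1\le A$ have order $q$. Then

$$\mathbb ZA=\Lambda'\times_{\bar\Lambda}\Lambda'',\qquad \Lambda'=\mathbb ZC_p,\quad\Lambda''=\mathbb ZA/(\Sigma_{A_1}),\quad\bar\Lambda=\mathbb F_qC_p.$$

The commutative orders $\Lambda'$ and $\Lambda''$ are reduced and have no non-trivial idempotents. For $p\neq q$, this holds because $\Lambda''=\mathbb Z[\zeta_q]C_p$ is a group ring over a ring of algebraic integers. For $p=q$, it holds because $\Lambda''/p$ is local.

Let $\Lambda$ be either order. Since $F$ is orderable, a unit of $\Lambda[F]$ is supported on a single element of $F$ modulo each prime of $\Lambda$. That element is locally constant on the connected space $\operatorname{Spec}\Lambda$. As $\Lambda$ is reduced, we obtain $\Lambda[F]^\times=\Lambda^\times\times F$. Consequently, for $u,u'\in\bar\Lambda[F]^\times$,

$$M(u)\cong M(u')\ \Longrightarrow\ u'=\lambda\,xuy\quad\text{for some }\lambda\in\bar\Lambda^\times\text{ and }x,y\in F. \tag{5.2}$$

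Moreover, $M(u)$ is stably free if $u$ is a product of commutators of units.

If $p\ne q$, choose an idempotent $\epsilon\ne0,1$ in $\bar\Lambda$. For $w\in[F,F]$, the unit $u_w=\epsilon w+1-\epsilon$ is a product of commutators. If $M(u_w)\cong M(u_{w'})$, then (5.2) gives $xy=1$ and $w'=xwx^{-1}$. Since $[F,F]$ contains infinitely many conjugacy classes of $F$, we are done.

If $p=q$, choose $0\ne\epsilon\in\bar\Lambda$ with $\epsilon^2=0$, and distinct basis elements $s,t$ of $F$. Put $\sigma_j=s+\dots+s^j$. The commutator

$$u_j=(1+\epsilon\sigma_j)\,t\,(1+\epsilon\sigma_j)^{-1}t^{-1}=1+\epsilon(\sigma_j-t\sigma_jt^{-1})$$

is supported on exactly $2j+1$ elements of $F$. By (5.2), the modules $M(u_j)$ are pairwise non-isomorphic. ∎

## 6. Final results

In both main theorems, (1) trivially implies (2).

### 6.1. Proof of Theorem A

Proposition 5.1 shows that (2) implies (3). Assume (3), and apply Theorem C with $N=[\Gamma,\Gamma]$. The relative division condition is then exactly (3).

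The ring $\mathbb ZH$ is commutative. Its stably free modules of rank one are free by taking determinants, and those of higher rank are free by Theorem 3.1. By Lemma 2.2, the determinant is injective on $K_1((\mathbb Z/|N|)H)$. So each element of $K_1(\mathbb ZH)$ has the same image there as its determinant. Both hypotheses of Theorem C hold, and $\mathbb Z\Gamma$ has SFC. ∎

### 6.2. Proof of Theorem B

The first assertion of the next lemma is due to Bass [Ba64] and Johnson [Jo12].

**Lemma 6.1.** *Let $F=F_n$ with $n\geq2$, and let $\Lambda$ be $\mathbb Z$ or $\mathbb ZC_p$ with $p$ prime. Then $\Lambda[F]$ has SFC. For every finite quotient $\bar\Lambda$ of $\Lambda$, the groups $\Lambda[F]^\times$ and $K_1(\Lambda[F])$ have the same image in $K_1(\bar\Lambda[F])$.*

*Proof.* By Lemma 3.3, the rings $\mathbb Z[F]$ and $\mathbb Z[\zeta_p][F]$ have SFC. We use the Milnor square $\mathbb ZC_p=\mathbb Z\times_{\mathbb F_p}\mathbb Z[\zeta_p]$, in which the cyclotomic units map onto $\mathbb F_p^\times$. Every unit of $\mathbb F_p[F]$ lies in $\mathbb F_p^\times\times F$, and so lifts to $\mathbb Z[\zeta_p][F]$. Hence stably free $\mathbb ZC_p[F]$-modules of rank one are free. Theorem 3.1 deals with higher ranks.

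We claim that $K_1(\Lambda)\oplus K_0(\Lambda)^n\to K_1(\Lambda[F])$ is onto. For $\Lambda=\mathbb Z$ this is (K2). For $\Lambda=\mathbb ZC_p$, (K2) shows that $K_2(\mathbb Z[\zeta_p][F])\to K_2(\mathbb F_p[F])$ is onto. The Mayer–Vietoris sequence [Mi71, §§3, 6] therefore identifies $K_1(\Lambda[F])$ with the kernel of

$$K_1(\mathbb Z[F])\oplus K_1(\mathbb Z[\zeta_p][F])\longrightarrow K_1(\mathbb F_p[F]).$$

By (K2) and the Mayer–Vietoris sequence for $\Lambda$ itself, this kernel is the image of $K_1(\Lambda)\oplus K_0(\Lambda)^n$. This proves the claim.

As $\bar\Lambda$ is finite and commutative, an element of $K_1(\Lambda)$ has the same image in $K_1(\bar\Lambda)$ as its determinant. A projective $\Lambda$-module has constant rank, so it becomes free over $\bar\Lambda$. The image of $K_1(\Lambda[F])$ in $K_1(\bar\Lambda[F])$ is therefore the image of $\Lambda^\times\times F$. ∎

Assume (3) of Theorem B, and put $N=[G,G]$. The pair $(G\times F_n,\,G^{\mathrm{ab}}\times F_n)$ satisfies the relative division condition. Lemma 6.1 supplies the remaining hypotheses of Theorem C, so (1) holds.

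Conversely, suppose that (3) fails. If $|G^{\mathrm{ab}}|$ is composite, then (2) fails by Proposition 5.2. Otherwise $G$ does not satisfy the division condition, and Proposition 5.1 gives infinitely many stably free $\mathbb Z[G\times\mathbb Z]$-modules of rank one. Since $G\times\mathbb Z$ is a retract of $G\times F_n$, these remain pairwise non-isomorphic after extension of scalars. So (2) fails in this case too. ∎
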